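\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,slashed,booktabs}
\newcommand{\im}{\mathrm{i}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\us}{\slashed{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mf}{\mathfrak}

\begin{document}
\title{On topologically massive gravity with more than eight supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which $\N>8$ scalar multiplets can act as compensators for $\N$-extended conformal supergravity in three dimensions. The superspace field equations are consistent if and only if $\mf{so}(\N-4)$, the gauge algebra and a quarter of the scalars form a Lie superalgebra. This yields topologically massive supergravities with $\N=9,10,11,12$, in which all couplings are fixed, and it excludes $\N\geq13$. With a single compensator, the maximally supersymmetric adS solutions have $\mu\ell=1$, $1/2$ or $1/3$. In particular, the chiral point is realised with 24 supercharges. We also derive the bosonic action.
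\end{abstract}

\section{Topologically massive gravity}

A gravitational Chern-Simons term gives the three-dimensional graviton a mass $\mu$ \cite{DJT}. With a negative cosmological constant the action is
\begin{equation*}
S=-\frac{1}{\kappa^2}\int\mathrm{d}^3x\,e\left(R+2\ell^{-2}\right)+\frac{1}{\lambda}S_{\mathrm{CS}}\,,\qquad\lambda=\mu\kappa^2>0\,,
\end{equation*}
in the conventions of \cite{LS17}. The classical theory depends only on $\mu\ell$, and $\mu\ell=1$ is the chiral point \cite{LSS}. In the superconformal approach the first term comes from conformally coupled scalars $\phi$ with a sextic potential, in the Weyl gauge $|\phi|^2=16/\kappa^2$. The second term has a supersymmetric extension for every $\N$ \cite{LR}. Any bound on $\N$ must therefore come from the compensator.

With enough supersymmetry the potential is tied to $\lambda$. Chu and Nilsson found $\mu\ell=1$ for $\N=6$ \cite{CN}. Lauf and Sachs showed that a single hypermultiplet gives the same value for $\N=4$ \cite{LS16} (see \cite{KNS} for the off-shell theory). For $\N=8$ there are models with gauge group $\mathrm{SO}(n)$ and a discrete set of values \cite{GGHN,Nilsson}, and the whole range $\N\leq8$ was treated in \cite{LS17}.

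To our knowledge no such model has been given for $\N>8$, and there are two reasons to doubt that one exists. Rigid superconformal theories with $\N>8$ are free \cite{CDI}, and the ordinary Poincar\'e multiplets of topologically massive gravity stop at $\N=7$ \cite{BHRT}. However, neither argument covers a model that has no interacting rigid limit and whose supercharges close on R-symmetries as well as translations.

We shall show that the actual bound is $\N=12$, and that the following list of models with $\N>8$ is complete. Here $n\geq1$ is the number of multiplets.\footnote{For $\N=10$ and $n=4$ the $\mf u(1)$ decouples, leaving $\mf{su}(4)$ and $\mf{psl}(4|4)$. The list should be compared with the sigma models of Poincar\'e supergravity, which exist for $\N=9,10,12,16$ with one multiplet only \cite{dWTN}.}
\begin{center}
\begin{tabular}{ccccl}
\toprule
$\N$&scalars&gauge algebra&superalgebra&$(p,q)$ and $\mu\ell$ for $n=1$\\
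\midrule
9&$\mathbb R^{16\times n}$&$\mf{so}(n)$&$\mf{osp}(n|4)$&$(8,1)$: $\frac13$\\[2pt]
10&$\mathbb C^{16\times n}$&$\mf u(n)$&$\mf{sl}(4|n)$&$(10,0)$: $1$;\quad$(8,2)$: $\frac13$\\[2pt]
11&$\mathbb H^{16}$&$\mf{sp}(1)$&$F(4)$&$(10,1)$: $1$;\quad$(7,4)$: $\frac12$;\quad$(8,3)$: $\frac13$\\[2pt]
12&$\mathbb H^{16\times n}$&$\mf{sp}(n)$&$\mf{osp}(8|2n)$&$(12,0)$: $1$;\quad$(8,4)$: $\frac13$\\
\bottomrule
\end{tabular}
\end{center}
The last column lists every type of $(p,q)$ adS solution with $p+q=\N$ for a single compensator. The superalgebra in the fourth column is not a symmetry. It encodes the couplings, as in the rigid $\N=4$ theories of Gaiotto and Witten \cite{GW}.

As in \cite{LS17}, the scalars have a flat, positive definite target space, and the models are defined by their classical field equations in superspace. These include all fermions. We construct an action for the bosonic sector only, and we do not address unitarity.

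\section{$\N$-extended scalar multiplets}

Let $\N\geq5$. The scalars $Q$ and their partners $\Lambda_\alpha$ take values in the two halves of a real Euclidean space $\cS=\cS_+\oplus\cS_-$. The halves are exchanged by symmetric matrices with $\{\gamma^I,\gamma^J\}=2\delta^{IJ}$. We allow $\cS$ to be reducible, so that it describes any number of multiplets. The antisymmetric matrices $t_A$ that preserve $\cS_\pm$ and commute with the $\gamma^I$ span the flavour algebra $\mf f$. A gauging is a symmetric tensor $k^{AB}$ of inverse Chern-Simons levels such that the $k^{AB}t_B$ span a subalgebra $\mf g$ leaving $k^{AB}$ invariant.

In the superspace of \cite{HIPT,KLT11} the field equations are \cite{GGHN,LS16,LS17}
\begin{align}
\{\D^I_\alpha,\D^J_\beta\}&=2\im\delta^{IJ}\D_{\alpha\beta}+\im g\,\varepsilon_{\alpha\beta}\,\rho^{IJ}+(K,L\text{ terms})\,,\label{alg}\\
\D^I_\alpha Q&=\im\gamma^I\Lambda_\alpha\,,\label{con}
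\end{align}
where $g=-\lambda/16$ and
\begin{equation}\label{rho}
\begin{gathered}
\rho^{IJ}=w^{IJKL}\N_{KL}-k^{AB}G_A^{IJ}\,t_B\,,\\
w^{IJKL}=\langle Q,\gamma^{IJKL}Q\rangle\,,\qquad G^{IJ}_A=\langle Q,\gamma^{IJ}t_AQ\rangle\,.
\end{gathered}
\end{equation}
The generator $\N_{KL}$ acts on $\cS$ as $-\frac12\gamma_{KL}$. Equation \eqref{rho} expresses the gauge field strength and the super-Cotton tensor $M^{IJKL}=g\,w^{IJKL}$ through the matter currents. The fields $K^{(IJ)}$ and $L^{[IJ]}_{(\alpha\beta)}$ depend on the super-Weyl frame. We call the system \emph{consistent} if every solution of \eqref{con} in flat superspace is the leading term of a solution in powers of $g$, all fields being formal power series in the coordinates. In other words, the interaction must put no new constraint on the matter.

It is convenient to use pure spinors, as was done for the rigid models in \cite{Cederwall} and for the Weyl multiplet in \cite{HRSW}. These are pairs of vectors $u^1,u^2\in\mathbb C^\N$ with $u^\alpha\cdot u^\beta=0$. Let $\cA$ be the ring of polynomials in $u$ modulo these three quadrics, and put
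\begin{equation*}
\D=u^\alpha_I\D^I_\alpha\,,\qquad\us^\alpha=u^\alpha_I\gamma^I\,,\qquad\Gamma=\us^1\us^2\,,\qquad\rho=u^1_Iu^2_J\,\rho^{IJ}.
\end{equation*}
For two vectors $s_\alpha$ define $\sigma(s)\in\mf{so}(\N)\oplus\mf{gl}(2)$ to have the components
\begin{equation*}
z\mapsto u^\alpha(s_\alpha\cdot z)-s_\alpha(u^\alpha\cdot z)\qquad\text{and}\qquad u^\beta\mapsto-u^\alpha(s_\alpha\cdot u^\beta)\,.
\end{equation*}
Their sum annihilates $u$. If $s_\alpha\cdot u^\alpha=0$, the second component is a Lorentz generator, and $\sigma(s)Q\propto\us^\alpha\slashed s_\alpha Q$. We write $\cJ$ for the set of these $\sigma(s)$, with $s$ polynomial in $u$.

The solutions of $s_\alpha\cdot u^\alpha=0$ that are linear in $u$ are $\varepsilon_{\alpha\beta}Ku^\beta$, $L_{\alpha\beta}u^\beta$ and $b_{(\alpha\beta)}u^\beta$. The last has $\sigma(s)=0$, and the first two give exactly the $K,L$ terms of \eqref{alg}; compare eq.~(2.6a) of \cite{KLT12}. Since the trace part of \eqref{alg} only defines $\D_{\alpha\beta}$, our system is equivalent to
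\begin{equation}\label{EF}
\cE\equiv\D^2-\im g\rho-\sigma(s)=0\,,\qquad\cF\equiv\D Q-\im\us^\alpha\Lambda_\alpha=0\,,
\end{equation}
with $\sigma(s)\in\cJ$.

Apply $\Gamma\D$ to the second equation. Because $\Gamma\us^\alpha=0$, consistency requires
\begin{equation}\label{nec}
\Gamma\rho\,Q=0\qquad\text{for all }Q\text{ and }u.
\end{equation}
This is equivalent to the condition used in \cite{GGHN,LS17}, namely the existence of a cubic $H^I(Q)$ with
\begin{equation}\label{H}
\rho^{IJ}Q=\gamma^IH^J-\gamma^JH^I.
\end{equation}
To see this, consider two-forms $T$ with values in one irreducible complex spinor. Those obeying $\Gamma\,T(u^1,u^2)=0$ form a proper invariant subspace containing all $\gamma^{[I}H^{J]}$. It can contain nothing else, since the $\gamma$-traceless two-forms are irreducible. Moreover $H^I$ is unique, because \eqref{H} gives, for $I\neq J$ and without summation,
\begin{equation}\label{FF}
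\gamma^IH^I+\gamma^JH^J=-\gamma^{IJ}\rho^{IJ}Q\,.
\end{equation}

All null two-planes are related by $\mathrm{SO}(\N,\mathbb C)$, so it suffices to impose \eqref{nec} for $u^1=e_1+\im e_2$, $u^2=e_3+\im e_4$ and complex $Q$. The space $\mf s_1=\cS_+^{\mathbb C}/\ker\Gamma$ has a quarter of the dimension of $\cS_+$ and is a sum of spinors of $\mf{so}(\N-4)$. It carries the invariant symplectic form $\Omega(\psi,\psi')=\langle Q,\Gamma Q'\rangle$, where $\psi$ is the class of $Q$.

Now evaluate the sum over $K,L$ in $\rho$ in the basis $u^\alpha,\bar u^\alpha,e_5,\dots,e_\N$. If $w(u^1,u^2,\cdot,\cdot)$ has a further argument $u^\alpha$, it vanishes. If it has an argument $\bar u^\alpha$, then $\gamma_{KL}$ contains a factor $\us^\alpha$ and is annihilated by $\Gamma$. Hence \eqref{nec} becomes
\begin{equation}\label{FI}
\{\psi,\psi\}\,\psi=0\,,\qquad\{\psi,\psi'\}\equiv\sum_{5\leq i<j}\Omega(\psi,\gamma^{ij}\psi')\,\gamma^{ij}+k^{AB}\,\Omega(\psi,t_A\psi')\,t_B\,.
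\end{equation}
This is the Jacobi identity of a Lie superalgebra with even part $\mf{so}(\N-4)\oplus\mf g$ and odd part $\mf s_1$. Without the first term it is the fundamental identity of \cite{GW}. The whole effect of supergravity is thus to add $\mf{so}(\N-4)$ to the gauge algebra.\footnote{For $\N=7$, and for chiral multiplets with $\N=8$, the odd part consists of $\mf{sl}(2)$ doublets. The algebras $\mf{osp}(n|2)$, $\mf{sl}(2|n)$, $F(4)$ and $D(2,1;\alpha)$ account for the gauge groups in table 1 of \cite{LS17}. In addition, $\mf{osp}(4|2n)$ and $G(3)$ give $\mathrm{Sp}(n)\times\mathrm{Sp}(1)$ and $G_2$.}

We now solve \eqref{FI} for $\N\geq9$, beginning with the upper bound. Let $m$ be the rank of $\mf{so}(\N-4)$. A weight of $\mf s_1$ is a pair $\xi=(\epsilon,\nu)$. Here $\im\epsilon_1,\dots,\im\epsilon_m=\pm\im$ are the eigenvalues of $\gamma^{56},\gamma^{78},\dots$, and $\im\nu_A$ are those of the Cartan generators of $\mf g$. Choose $\psi,\bar\psi$ of weights $\pm\xi$ with $\Omega(\psi,\bar\psi)=1$. Then $\{\psi,\bar\psi\}$ acts on a vector $\psi'$ of weight $\xi'$ as the number
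\begin{equation*}
(\xi,\xi')=\epsilon\cdot\epsilon'+k^{AB}\nu_A\nu'_B\,.
\end{equation*}
The Jacobi identities for $\psi,\psi,\bar\psi$ and for $\psi,\bar\psi,\psi'$ give
\begin{equation}\label{rule}
\begin{aligned}
(\xi,\xi)&=0&&\text{unless $2\xi$ is an even weight,}\\
(\xi,\xi')&=0&&\text{unless $\xi+\xi'$ or $\xi-\xi'$ is an even weight.}
\end{aligned}
\end{equation}
An even weight has at most two non-zero entries in its first part, and its two parts cannot both be non-zero. For $m\geq3$ it follows that
\begin{equation}\label{iso}
k^{AB}\nu_A\nu_B=-m\,,
\end{equation}
so that $\nu\neq0$. For $\N\geq13$, let $\xi'$ be the weight obtained from $\xi$ by reversing $h$ signs in $\epsilon$, with $h=3$ for odd $\N$ and $h=4$ for even $\N$. Since $2<h<m$, neither of $\xi\pm\xi'$ is an even weight. But $(\xi,\xi')=-2h\neq0$. \emph{There is therefore no model with $\N\geq13$.}

Next, for $9\leq\N\leq12$ and given $\cS$ there is at most one solution. The difference $\Delta^{AB}$ of two solutions obeys $\Delta^{AB}\Omega(\psi,t_A\psi)t_B\psi=0$. Polarise this identity with vectors $\psi,\bar\psi,\psi'$ of $\mf{so}(\N-4)$ weights $\epsilon$, $-\epsilon$ and $\epsilon'\neq\pm\epsilon$. Two of the three terms vanish, so $t=\Delta^{AB}\Omega(\psi,t_A\bar\psi)t_B$ annihilates every such $\psi'$. Each irreducible spinor has at least four distinct weights, and $t$ commutes with $\mf{so}(\N-4)$. Thus $t$ vanishes on $\mf s_1$. As $\mf f$ acts faithfully there, $\Delta^{AB}=0$. In particular any solution is invariant under $\mf f$, and we may use \eqref{rule} with $\mf f$ in place of $\mf g$.

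The irreducible spaces $\cS_+$ are $\mathbb K^{16}$, with $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb H$ for $\N=9,10,11,12$. They are unique, except that there are two chiralities for $\N=12$ (see e.g.\ \cite{dWTN}). Two cases are excluded by \eqref{rule}:
\begin{itemize}
\item For $\N=11$ with $n\geq2$ multiplets, $\mf f=\mf{sp}(n)$. The weights $({+}{+}{+},\nu)$ and $({+}{+}{-},\nu')$ of two different multiplets have product $1$.
\item For $\N=12$ with both chiralities, $\mf f=\mf{sp}(n)\oplus\mf{sp}(n')$. The weights $({+}{+}{+}{+},\nu)$ and $({+}{+}{+}{-},\nu')$ have product $2$.
\end{itemize}
In both cases the sum and the difference of the weights have two non-zero parts.

All remaining cases have a solution. We regard $Q$ as a $16\times n$ matrix over $\mathbb K$. The $t_A$ act as anti-Hermitian matrices from the right, normalised by $\mathrm{Re}\,\mathrm{tr}\,t_A^\dagger t_B=\delta_{AB}$. Using $\mf{so}(5)=\mf{sp}(4,\mathbb C)$, $\mf{so}(6)=\mf{sl}(4)$ and triality, the spaces $\mf s_1$ are
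\begin{equation*}
(\mathbf4,\mathbf n)\,,\qquad(\mathbf4,\bar{\mathbf n})\oplus(\bar{\mathbf4},\mathbf n)\,,\qquad(\mathbf8,\mathbf2)\,,\qquad(\mathbf8,\mathbf{2n})\,.
\end{equation*}
These are the odd parts of $\mf{osp}(n|4)$, $\mf{gl}(4|n)$, $F(4)$ and $\mf{osp}(8|2n)$. Each of these algebras has a non-degenerate invariant form \cite{Kac}. Its bracket therefore has the shape \eqref{FI}, with coefficients given by the inverse of that form.

For $\N=9,10,12$ the form is the supertrace. In the defining representations $\mathrm{tr}(\gamma^{ij})^2=-4,-4,-8$ and $\mathrm{tr}\,t_A^2=-1,-1,-2$. For $\N=10$ the centre of $\mf{gl}(4)$ also contributes. For $\N=11$ the single coefficient follows from \eqref{iso}. The result is
\begin{equation}\label{k}
k^{AB}t_A\otimes t_B=\begin{cases}-4\,t_A\otimes t_A&\N=9,12,\\-4\,t_A\otimes t_A+\im\otimes\im&\N=10,\\-3\,t_A\otimes t_A&\N=11.\end{cases}
\end{equation}

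\section{Superconformal gravity}

So far \eqref{FI} is only a necessary condition, found at dimension $3/2$. For $\N>8$ one must make sure that no obstruction appears at higher dimension. We will now show that \emph{for every $\N\geq5$, condition \eqref{FI} is also sufficient for consistency}. The proof rests on two non-linear Bianchi identities and on the fact that the linearised equations have no other integrability conditions.

Let $\D$, $s$, $Q$ and $\Lambda_\alpha$ be arbitrary, so that $\cE$ and $\cF$ in \eqref{EF} need not vanish. Write $\rho(Q,Q')$ for the symmetric bilinear form associated with $\rho$. The two identities are
\begin{align}
[\D,\cE]&=-2\im g\,\rho(Q,\cF)&&\text{modulo }\cJ,\label{B1}\\
\D\cF&=\cE Q&&\text{modulo terms }\us^\alpha(\cdots)_\alpha\,.\label{B2}
\end{align}
The second follows from \eqref{H} and $\sigma(s)Q\propto\us^\alpha\slashed s_\alpha Q$.

For the first, note that $[\D,\D^2]=0$ and that both $\rho$ and $\sigma(s)$ annihilate $u$. The commutator therefore only differentiates their coefficients. This gives $\sigma(\D s)\in\cJ$ and $2\rho(Q,\cF+\im\us^\alpha\Lambda_\alpha)$. The $\mf g$ part of $\rho(Q,\us^\alpha\Lambda_\alpha)$ vanishes because $\Gamma\us^\alpha=0$. In the $\mf{so}(\N)$ part, $\us^\alpha$ can only contract with a free index:
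\begin{equation*}
u^1_Iu^2_J\langle Q,\gamma^{IJKL}\us^\alpha\Lambda_\alpha\rangle=\tilde s_\alpha^Ku^{\alpha L}-\tilde s_\alpha^Lu^{\alpha K},\qquad\tilde s^K_\alpha=u^1_Iu^2_J\langle Q,\gamma^{IJK}\Lambda_\alpha\rangle\,.
\end{equation*}
Since $\tilde s_\alpha\cdot u^\beta=0$, this is a multiple of $\sigma(\tilde s)\in\cJ$, which proves \eqref{B1}.

We turn to the linearised equations. Let $\D_0$ be the flat value of $\D$. Let $\cP$ be the polynomials in $x$ and $\theta$, graded by giving these weights $2$ and $1$. Let $\mf p$ be the super-Poincar\'e algebra extended by $\mf{so}(\N)\oplus\mf g$. Variations of $\D$ are $\mf p$-valued superfields linear in $u$, and $\D_0$ acts on them by the graded commutator. We claim that the complexes
\begin{equation}\label{cx}
\cP\otimes\frac{\cA\otimes\mf p}{\cJ}\qquad\text{and}\qquad\cP\otimes\frac{\cA\otimes\cS_+}{\us^\alpha(\cA\otimes\cS_-)}\,,
\end{equation}
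with differential $\D_0$, are exact at second and at first order in $u$ respectively.

We need some properties of the variety of pure spinors. Where $u^1\wedge u^2\neq0$ it is smooth of dimension $2\N-3$. The remainder has dimension $\N$, and so codimension at least two. Hence the three quadrics form a regular sequence, and the variety is normal by Serre's criterion. In particular, a regular function on the locus $u^1\wedge u^2\neq0$ belongs to $\cA$. We also use an elementary fact: if a differential does not raise the weight in $\cP$, and its weight-preserving part is exact, then it is exact. This follows by removing the terms of highest weight one after another.

The de Rham complex of flat superspace is generated over $\cP$ by $u=\mathrm d\theta$ and by the vielbeins $E^{\alpha\beta}$, with $\mathrm dE^{\alpha\beta}\propto u^\alpha\cdot u^\beta$. It maps onto $(\cP\otimes\cA,\D_0)$. On the kernel, the weight-preserving differential is the Koszul differential of a regular sequence and is exact. By the Poincar\'e lemma, $\cP\otimes\cA$ thus has no cohomology in positive degree.

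Now let $Y=\bigoplus_{j\geq0}Y_j$, and let $\delta$ be a differential on $\cA\otimes Y$ that is linear in $u$ and lowers $j$ by one. By induction on $j$, the complex $(\cP\otimes\cA\otimes Y,\D_0+\delta)$ has no cohomology in positive degree either. Suppose that $\delta$ is exact at all $j\geq j_0$. Then the subcomplex formed by these terms and their $\delta$-images is exact, and we may divide it out without changing the cohomology. Both complexes \eqref{cx} arise in this way.

For the first, take $Y=\mf{osp}(\N|4)\oplus\mf g$, graded by dimension starting from the translations. Let $\delta$ be the bracket with the supercharge of parameter $u$. It sends a special conformal generator $b_{(\alpha\beta)}$ to the S-supersymmetry $s_\alpha=b_{\alpha\beta}u^\beta$, and it sends $s$ to $\sigma(s)$. The first map is injective. If $\sigma(s)=0$, then $u^\alpha\wedge s_\alpha=0$. Wherever $u^1\wedge u^2\neq0$, Cartan's lemma gives $s_\alpha=b_{\alpha\beta}u^\beta$ with a unique symmetric $b$, and by normality $b_{\alpha\beta}\in\cA$. We may therefore divide out both kinds of generators together with all $\sigma(s)$. In positive degree every coefficient of the dilatation has the form $s_\alpha\cdot u^\alpha$ and can be removed. What remains is $(\cA\otimes\mf p)/\cJ$.

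For the second, let $Y_j$ be the polynomials of degree $j$ in two variables $y^\alpha$, with values in $\cS_+$ for even $j$ and in $\cS_-$ for odd $j$. Let $\delta=\us^\alpha\partial/\partial y^\alpha$. We must show that $\delta$ is exact for $j\geq1$.

First, $\us^1$ is exact on $\cA\otimes\cS$. Indeed, suppose that $\us^1X=(u^1\cdot u^1)X'$ modulo the other two quadrics. Multiplying by $\us^1$ and cancelling $u^1\cdot u^1$, which is not a zero divisor modulo those two, gives $X=\us^1X'$. By $\mathrm{GL}(2)$ symmetry, $c_\alpha\us^\alpha$ is exact for every $c\neq0$.

Following the idea of \cite{BGG}, we regard $c$ as a point of $\mathbb{CP}^1$. Fix $j\geq1$ and a degree $d$ in $u$. The bundles
\begin{equation*}
B_r=\cA_r\otimes\cS\otimes\mathcal O(r-d-j-2)
\end{equation*}
form an exact sequence under $c_\alpha\us^\alpha$, with kernels $Z_r\subset B_r$. By Serre duality, $H^1(B_r)$ consists of the $\cA_r\otimes\cS$-valued polynomials of degree $j+d-r$ in $y$, and the induced map is $\delta$. Since $H^2$ vanishes on a curve, the sequence $H^1(B_{d-1})\to H^1(B_d)\to H^1(Z_{d+1})$ is exact. The last group injects into $H^1(B_{d+1})$, because $H^0(Z_{d+2})\subset H^0(B_{d+2})=0$ for $j\geq1$. This proves the claim.

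The solution can now be built order by order. Start from flat superspace and any free multiplet, and suppose that $\cE$ and $\cF$ are of order $g^l$, with leading coefficients $\cE_l$ and $\cF_l$. The right-hand side of \eqref{B1} is of order $g^{l+1}$, so $\cE_l$ is closed in the first complex. It is therefore exact, and a change of $\D$ and $s$ at order $g^l$ removes it. After this change, \eqref{B2} says that $\cF_l$ is closed in the second complex. A change of $Q$ and $\Lambda_\alpha$ at order $g^l$ removes it, and affects $\cE$ only at order $g^{l+1}$. The linear equations solved here are complexifications of real ones, so the corrections can be chosen real. They are also homogeneous in weight, so the argument extends from polynomials to formal power series. This completes the proof, and with it the classification of the models in section 1.

It remains to identify $\mu$. For this we use the equivalent conformal superspace of \cite{BKNT}, with derivatives $\nabla$. For all $\N>3$ its torsion is that of flat superspace, while the $\mathrm{SO}(\N)$ field strength and the Cotton tensor are second and fourth spinor derivatives of $M^{IJKL}$. Likewise, the field strength of $\mf g$ is a second spinor derivative of $gk^{AB}G_A^{IJ}$. When the fermions vanish, these quantities are polynomials in $\phi=Q|$ and its conformally covariant derivatives. The field strengths have spin one and dimension two, and the Cotton tensor has spin two and dimension three. Since $\phi$ has dimension $1/2$, all of them are exactly bilinear in $\phi$.

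Their coefficients can thus be computed at first order in $g$. At that order the derivatives with $I\leq4$ obey the $\N=4$ algebra with super-Cotton tensor $M^{1234}$, and $Q$ splits into hypermultiplets of either handedness. The connections of $\mf{so}(\N-4)$ and $\mf g$ enter on an equal footing as $\N=4$ vector multiplets. Hence the Cotton tensor is sourced by the traceless improved stress tensor, and the field strengths by the scalar currents, with the normalisation found for $\N=4$ in \cite{LS16}. In the gauge $|\phi|^2=16/\kappa^2$ this is topologically massive gravity coupled to matter, with
\begin{equation}\label{mu}
\mu=\lambda/\kappa^2=|g|\,|\phi|^2.
\end{equation}

\section{Anti-de Sitter solutions}

In a maximally supersymmetric adS solution $L=0$, while $Q\neq0$ and $K\neq0$ are covariantly constant. It is shown in \cite{KLT12} that $K^2$ is then $(2\ell)^{-2}$ times the identity, and that $M^{IJKL}$ has no components mixing the two eigenspaces of $K$. We scale to $|Q|=1$ and write $K=\frac g2\,\mathrm{diag}(x_I)$. The first $p$ entries equal $x$ and the last $q\leq p$ entries equal $-x$. By \eqref{mu},
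\begin{equation*}
\mu\ell=1/|x|\,.
\end{equation*}
With Lorentz generators $\mathcal M_{\alpha\beta}$, the algebra \eqref{alg} reads
\begin{equation}\label{ads}
\{\D^I_\alpha,\D^J_\beta\}=2\im\delta^{IJ}\left(\D_{\alpha\beta}+gx_I\mathcal M_{\alpha\beta}\right)+\im g\,\varepsilon_{\alpha\beta}\left(\rho^{IJ}+(x_I+x_J)\N^{IJ}\right),
\end{equation}
so that a constant compensator must satisfy
\begin{equation}\label{vac}
\rho^{IJ}Q=\tfrac12(x_I+x_J)\,\gamma^{IJ}Q\,.
\end{equation}

Conversely, suppose that \eqref{vac} holds and that $\rho^{IJ}=0$ whenever $I$ and $J$ lie in different blocks. The last term of \eqref{ads} then belongs to the stabiliser of $Q$ and $K$. The two sets of supercharges anticommute, and they close on this stabiliser and on the two commuting $\mf{sl}(2)$ algebras $\D_{\alpha\beta}\pm gx\mathcal M_{\alpha\beta}$. The Jacobi identity of three supercharges is the dimension-one Bianchi identity, which holds for any four-form $w$. The other Jacobi identities express the invariance of \eqref{ads}. We obtain a Lie superalgebra, and its coset by the Lorentz algebra and the stabiliser is an exact solution.\footnote{It is stated in \cite{KLT12}, and assumed in \cite{LS17}, that $M^{IJKL}\neq0$ requires $q=0$. That conclusion is drawn from the integrability condition for $I,J$ in different blocks. For these indices, however, the right-hand side of \eqref{ads} vanishes and there is no condition. This also matters for $\N=5$. A single ungauged compensator with $\gamma^{1234}Q=Q$ solves \eqref{vac} with $x_I=(1,1,1,1,-1)$, so $\mu\ell=1$. The value $|\mu\ell|^{-1}=3/5$ in \cite{LS17} is the average of these $x_I$.}

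We will now find all possible $(p,q)$ and $x$ for one multiplet. The $t_A$ are then the imaginary units of $\mathbb K$, and \eqref{k} gives $k^{AB}=k\delta^{AB}$ with $k=-3,-3,-4$ for $\N=10,11,12$. For $\N=9$ there are no $t_A$.

On two-forms in the first block define the symmetric traceless operator $(\bw a)^{IJ}=\frac12w^{IJKL}a_{KL}$. The spinors $v^{IJ}=\gamma^{IJ}Q$ have Gram matrix $1-\bw$, and \eqref{vac} reads $(\bw+x)v=-kG_A\,t_AQ$. Taking inner products with the orthonormal spinors $t_BQ$ and with $v$ gives
\begin{equation*}
(\bw+x)G_A=kG_A\,,\qquad(\bw+x)(1-\bw)=k\,G_AG_A^{\mathsf T}\,.
\end{equation*}
Thus \emph{all eigenvalues of $\bw$ equal $1$ or $-x$, apart from at most three which equal $k-x$}. The latter are absent for $\N=9$. The same statement holds in the second block with $x\to-x$.

By \eqref{ads}, the supercharges of the first block generate a superalgebra with even part $\mf{sl}(2)\oplus\mf r$, where $\mf r\subset\mf{so}(p)$ is the image of $\bw+x$. Here we drop generators that act trivially on these supercharges. This superalgebra is simple, since a non-zero ideal must contain a supercharge, hence $\mf{sl}(2)$, and hence all supercharges. As $p\geq5$, the classification \cite{Kac} leaves five possibilities for $\mf r$ (they are listed in \cite{HMS}). In each case $w$ is $\mf r$-invariant and $\bw=-x$ on the complement of $\mf r$.
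\begin{itemize}
\item $\mf r=\mf{so}(p)$. Then $\bw=0$ on a space of dimension at least ten, which is not allowed.
\item $\mf r=\mf u(m)$, $p=2m$. Then $w=-\frac x2\Theta\wedge\Theta$, with $\Theta$ the K\"ahler form. The eigenvalues are $x$ on $\mf{su}(m)$ and $(1-m)x$ on $\Theta$. Hence $x=1$ and $m=2-k$, giving $(10,0)$, $(10,1)$ and $(12,0)$.
\item $\mf r=\mf{sp}(m)\oplus\mf{sp}(1)$, $p=4m$, $m=2,3$. Now $w$ is the sum of three such terms. The eigenvalues are $3x$ on $\mf{sp}(m)$ and $-(2m+1)x$ on $\mf{sp}(1)$. This requires $x=\frac13$ and $k=-\frac23m$, which does not occur.
\item $\mf r=\mf{spin}(7)$, $p=8$. Tracelessness gives $\bw=x/3$ on $\mf r$, so $x=3$.
\item $\mf r=\mf g_2$, $p=7$. Here $\bw=x/2$ on $\mf r$, so $x=2$. The eigenvalues allowed in the second block are $1$, $2$ and $k+2$, none of which is zero. For $q=2,3,5$ the operator $\bw$ always has a kernel. Hence $q=4$.
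\end{itemize}
These are the entries of the table in section 1. We now show that each of them occurs.

For $x=1$, take $m=2-k$ and fix an imaginary unit $t$. The matrices $-t\gamma^{12},\dots,-t\gamma^{2m-1,2m}$ are commuting symmetric involutions. After a choice of orientation of the $m$ planes, a common unit eigenvector obeys
\begin{equation*}
\gamma^{12}Q=\dots=\gamma^{2m-1,2m}Q=tQ\,.
\end{equation*}
A bilinear in $Q$ vanishes if its matrix anticommutes with one of the involutions. Therefore $w=-\frac12\Theta\wedge\Theta$ and $G_At_A=-\Theta\,t$, with $\Theta=e_1\wedge e_2+\dots+e_{2m-1}\wedge e_{2m}$. It follows that
\begin{equation*}
\rho^{12}Q=(m-1+k)\gamma^{12}Q=\gamma^{12}Q\,,\qquad\rho^{13}Q=-\gamma^{24}Q=\gamma^{13}Q\,,
\end{equation*}
and likewise for the other pairs of indices up to $2m$. For $\N=11$ we also have $\rho^{I,11}=0$. So \eqref{vac} holds, and \emph{the models with $\N=10,11,12$ have a solution at the chiral point that preserves all supersymmetries}.

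For the other solutions, write $\cS$ as the graded tensor product of the Clifford modules of the two blocks, with $p=8$ or $(p,q)=(7,4)$. Their even halves are $\mathbb R^8$ and $\mathbb K$, and we take $Q=\eta\otimes1$ with $|\eta|=1$. Denote the indices of the two blocks by $i,j$ and $a,b$. The grading and $\langle\eta,\gamma^{ij}\eta\rangle=0$ imply that $G_A^{ij}$ and all mixed bilinears vanish.

The spinors $v^{ij}$ span a seven-dimensional space that is irreducible under the stabiliser of $\eta$. Their Gram matrix has trace $28$ for $p=8$ and $21$ for $p=7$, so its non-zero eigenvalue is $4$ or $3$. This gives $\rho^{ij}Q=xv^{ij}$ with $x=3$ or $2$. In the second block $v^{ab}$ lies in the span of the $t_AQ$, so the gauge term contributes $kv^{ab}$. For $q=4$ the four-form adds $v^{ab}$. In every case the sum is $-xv^{ab}$, as \eqref{vac} requires. This is a check on the couplings \eqref{k}, which were fixed without reference to $K^2\propto1$.

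We have not classified the solutions with $n>1$, but two families are easily given for $\N=9,10,12$. Suppose that $Q$ has $r$ orthogonal columns of equal length and that the others vanish. The term $-4t_A\otimes t_A$ in \eqref{k} then contributes to $\rho^{IJ}Q$ the projection of $v^{IJ}$ onto $\mf u(r,\mathbb K)Q$, multiplied by $-4/r$.

First take the columns to be $\eta_c\otimes1/\sqrt r$, with $r\leq8$ orthonormal $\eta_c\in\mathbb R^8$, and let $P=\frac1r\sum_c\eta_c\eta_c^{\mathsf T}$. Mixed bilinears vanish as before. The Gram matrix found above says that $(\bw\gamma)^{ij}=\gamma^{ij}-4\{P,\gamma^{ij}\}$ for $r=1$, and by averaging this holds for all $r$. The gauge term is $-4P\gamma^{ij}Q$, so $\rho^{ij}Q=(4/r-1)v^{ij}$. In the second block $\rho^{ab}Q=(1-4/r)v^{ab}$, where the $1$ comes from $\im\otimes\im$ for $\N=10$ and from $w$ for $\N=12$. The series $\mu\ell=|4/r-1|^{-1}$ of \cite{Nilsson} therefore persists with $(8,\N-8)$ supersymmetry. For $r=4$ it gives Minkowski space with a non-centrally extended supersymmetry algebra.

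Second, for $n\geq16$ take $Q=\frac14(\mathbf 1_{16},0)$. Then $w$ and the $\mf u(1)$ part of $G$ vanish, being traces of gamma matrices, and all $v^{IJ}$ lie in $\mf u(16,\mathbb K)Q$. Hence $x=-\frac14$, which is an $(\N,0)$ solution with $\mu\ell=4$.

Finally, we derive the scalar potential. Let $a=\nabla^1_1$ and $b=\nabla^1_2$ be the two spinor derivatives with $I=1$. Equations \eqref{alg}, \eqref{con} and \eqref{H} give $[a,b]Q=-2\im g\,\gamma^1H^1$. The right-hand side of \eqref{FF} is the gradient with respect to $Q$ of $\frac14f_{IJ}$, where
\begin{equation*}
f_{IJ}=\sum_{K<L}\left(w^{IJKL}\right)^2+k^{AB}G^{IJ}_AG^{IJ}_B\qquad(\text{no sum over }I,J).
\end{equation*}
Therefore $\gamma^1H^1=\partial\mathcal W$, with $\mathcal W=\frac18(f_{12}+f_{13}-f_{23})$. Now apply the operator identity
\begin{equation*}
[a,b]^2=\{a,b\}^2-2\{a^2,b^2\}+2[a^2,b]\,b+2[b^2,a]\,a
\end{equation*}
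to $Q$ and set the fermions to zero. The left-hand side is $-2g^2\,\partial|\partial\mathcal W|^2$, and the first two terms on the right give $-4\nabla^c\nabla_c\phi$.

In the last two terms only the S-supersymmetry curvature can turn $\Lambda_\alpha$ into a boson. By eq.~(2.37b) of the second paper in \cite{BKNT}, it enters through $\nabla^\gamma_L\nabla_{\gamma P}M^{JKLP}$. This is an anticommutator, proportional to $M^{[J}{}_{LPN}M^{K]LPN}$, and so it vanishes. Thus $\nabla^c\nabla_c\phi=\frac12g^2\,\partial|\partial\mathcal W|^2$.

Together with the results of section 3, this shows that the bosonic field equations of all the models follow from
\begin{equation*}
S=\frac1\lambda S_{\mathrm{CS}}[\omega,B,A]+\int\mathrm d^3x\,e\left(-\tfrac12|\D_c\phi|^2-\tfrac1{16}R\,|\phi|^2-\tfrac{\lambda^2}{512}\,|\partial\mathcal W|^2\right).
\end{equation*}
The Chern-Simons terms of the spin connection $\omega$ and the $\mathrm{SO}(\N)$ gauge field $B$ are those of eqs.~(1.21) and (1.22) in \cite{LS17}. The latter is extended to the gauge field $A$ of $\mf g$ by using the invariant form inverse to $\sum_{K<L}\gamma^{KL}\otimes\gamma^{KL}+k^{AB}t_A\otimes t_B$. On the solutions above $\partial\mathcal W=\frac12x|\phi|^2\phi$, so the potential equals $2/(\kappa\ell)^2$, in agreement with the radius obtained from the algebra.

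\end{document}
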